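\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{Janson}{Janson's inequality}
\newtheorem*{Bounded}{Bounded differences inequalities}
\newtheorem*{Talagrand}{Talagrand's inequality}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Var}{\operatorname{Var}}
\def\SF{\textup{SF}}
\def\sfr{\textup{sf}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\HH{\mathcal{H}}
\def\Ex{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\title[Cube-root thresholds for sum-free sets]{Cube-root thresholds for maximum-size sum-free subsets of random sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

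\begin{document}

\begin{abstract}
For which $p$ is every largest sum-free subset of a $p$-random subset of an abelian group contained in a largest sum-free subset of the group? The threshold has been known only when the order $n$ of the group has a small prime factor $q\equiv2\pmod 3$, and there it has order $(\log n/n)^{1/2}$. We determine the sharp threshold for all groups of type III with bounded exponent. It has order $(\log n/n)^{1/3}$. We also find the second-order term in the size of the largest sum-free subset. For random subsets of $\{1,\dots,n\}$ we show that the extremal structure changes when $p$ has order $n^{-1/3}$, and in groups of prime order we show that the property still fails at $p=c/\log n$.
\end{abstract}

\maketitle

\section{Introduction}

The transference theorems of Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch}, and the container theorems of~\cite{BMS2,ST}, tell us when a sparse random set inherits an extremal theorem approximately. It is harder to decide when the theorem is inherited exactly. The answer is known for Mantel's theorem~\cite{DMK}, for strictly $2$-balanced edge-critical graphs~\cite{HS,HSZ}, for the Fano plane~\cite{Hoshen}, and for sum-free sets in one class of abelian groups~\cite{BMS1,BCMS}. In each of these cases exactness costs only a power of $\log n$. In this paper we solve the sum-free problem in settings where the answer is very different: groups of type III with bounded exponent, the integers, and groups of prime order.

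A set $B$ in an abelian group is \emph{sum-free} if it contains no Schur triple, that is, no solution of $x+y=z$. We write $\SF(X)$ for the family of largest sum-free subsets of a finite set $X$, and $\sfr(X)$ for their size. A finite abelian group has \emph{type I} if its order has a prime factor $q\equiv2\pmod3$, \emph{type III} if all prime factors of its order are $1\pmod 3$, and \emph{type II} otherwise. Diananda and Yap~\cite{DY} found $\sfr(G)$ for the first two types. Type III was settled much later by Green and Ruzsa~\cite{GR}, who showed that a group $G$ of this type with order $n$ and exponent $m$ has $\sfr(G)=\mu n$, where $\mu=(m-1)/3m$. The extremal sets were then classified by Balasubramanian, Prakash and Ramana~\cite{BPR}.

Now let $A$ be a $p$-random subset of $G$, so that each element is kept independently with probability $p$. The density $n^{-1/2}$ was identified by Graham, R\"odl and Ruci\'nski~\cite{GRR} as the threshold for Schur's theorem. It is also the threshold for the asymptotic formula $\sfr(A)=(1+o(1))\,p\cdot\sfr(G)$, see~\cite{CG,Sch}, and for the corresponding stability statement~\cite{BMS1,Sam}.

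Following Balogh, Morris and Samotij~\cite{BMS1}, call $A$ \emph{good} if every member of $\SF(A)$ is contained in a member of $\SF(G)$. They proved that the threshold for this property has order $(\log n/n)^{1/2}$ whenever $n$ is divisible by a fixed prime $q\equiv2\pmod 3$. Bushaw, Collares Neto, Morris and Smith~\cite{BCMS} located the sharp threshold for every group of even order. It was also shown in~\cite{BMS1} that goodness fails for $p\ll(n\log n)^{-1/3}$ in certain cyclic groups. As far as we know, no threshold has been determined for any family of groups outside type I. Our main theorem does this for type III, in terms of the following quantities.

\begin{defn}
Let $G$ be a group of type III with order $n$ and exponent $m=3k+1$. For each surjective homomorphism $\chi\colon G\to\Z_m$, put
$$E_\chi=\chi^{-1}\big(\{k+1,\dots,2k\}\big)\in\SF(G).$$
Let $(g_x)_{x\in G}$ be independent standard Gaussians, write $g(E)=\sum_{x\in E}g_x$, and set
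$$w=\Ex\max_{E\in\SF(G)}g(E),\qquad w_0=\Ex\max_\chi g(E_\chi),\qquad p_c(G)=\bigg(\frac{2\log n}{3(w-w_0)}\bigg)^{2/3}.$$
For a prime $q\equiv1\pmod3$, set
$$\Gamma_q=\sqrt{\sigma^2-\rho^2}+\rho-\sigma,\qquad\text{where}\quad\sigma^2=\frac{(q-1)(2q+1)}{9q^2}\quad\text{and}\quad\rho^2=\frac{4(q-1)}{q^3}.$$
\end{defn}

\begin{thm}\label{thm:main}
Fix $m$ and $\eps>0$. Let $G$ be an abelian group of type III with exponent $m$ and order $n\to\infty$, and let $(\log n)^2/n\ll p\le1/2$. If $A$ is a $p$-random subset of $G$, then
$$\Pr\big(A\textup{ is good}\big)=\begin{cases}o(1)&\textup{if }\ p\le(1-\eps)\,p_c(G),\\ 1-o(1)&\textup{if }\ p\ge(1+\eps)\,p_c(G).\end{cases}$$
Moreover $p_c(G)=\Theta\big((\log n/n)^{1/3}\big)$, and if $m=q$ is prime then
$$p_c(G)=\big(1+o(1)\big)\bigg(\frac{2\log n}{9\,\Gamma_q^2\,n}\bigg)^{1/3}.$$
\end{thm}

For example, in $\Z_7^r$ the threshold is about $(6.94\log n/n)^{1/3}$. We call the two halves of the theorem the $0$-statement and the $1$-statement. In the range of the $0$-statement we show that, with high probability, \emph{no} member of $\SF(A)$ lies in a member of $\SF(G)$. The proof also gives the second-order term in the theorem of Conlon, Gowers and Schacht for these groups.

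\begin{thm}\label{thm:size}
Fix $m$ and $\alpha>0$, let $G$ and $A$ be as above, and let $n^{-1/2+\alpha}\le p\le1/2$. With high probability,
$$\sfr(A)=\mu pn+\big(1+o(1)\big)\max\bigg\{w\sqrt{p(1-p)},\ \ w_0\sqrt{p(1-p)}+\frac{2\log(p^2n)}{p}\bigg\}.$$
\end{thm}

We turn to the integers. The two natural sum-free subsets of $[n]=\{1,\dots,n\}$ are the set $O$ of odd numbers and the interval $(n/2,n]$. Approximate stability for random subsets of $[n]$ is known, see~\cite{Tran}, but it does not say which of the two prevails. Goodness is defined as before, with $[n]$ in place of $G$.

\begin{thm}\label{thm:integers}
There are constants $c,C>0$ such that the following holds. Let $I=(n/2,n]$, let $C/\sqrt n\le p\ll1$, and let $A$ be a $p$-random subset of $[n]$. With high probability, every $B\in\SF(A)$ either equals $A\cap O$ or satisfies
$$c/p\,\le\,|B|-|A\cap I|\,\le\,|B\setminus I|\,\le\,C/p.$$
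The probability that $A$ is good tends to $0$ if $p\ll n^{-1/3}$, tends to $1/2$ if $p\gg n^{-1/3}$, and is bounded away from both values if $p=\Theta(n^{-1/3})$.
\end{thm}

\begin{thm}\label{thm:primes}
There are constants $c,C>0$ such that the following holds. Let $n$ be prime, let $I=(n/3,2n/3)\subset\Z_n$, let $C/\sqrt n\le p\le c/\log n$, and let $A$ be a $p$-random subset of $\Z_n$. With high probability
$$\sfr(A)=\max_{\xi\ne0}|A\cap\xi I|+\Theta(1/p),$$
and no member of $\SF(A)$ lies in a member of $\SF(\Z_n)$.
\end{thm}

The term $1/p$ is an extremal counterpart of the factor $2^{O(n/s)}$ in the count of sum-free $s$-subsets of $[n]$ in~\cite{ABMS}. We do not determine its constant. Nor do we treat groups of type II, or general groups of unbounded exponent.

In a group of type I, each element outside an extremal set forms many Schur triples with that set, and the arguments of~\cite{BMS1,BCMS} rest on this. It is false for $E_\chi$: one may add any set $P\subset\chi^{-1}(k)$ at the price of deleting $P+P$. There are two ways to profit from this. One is to take for $P$ an independent set in a random Cayley sum graph, which gains about $2\log(p^2n)/p$ elements. The other is to take a coset of a large subgroup. This gives another extremal set, and the freedom to choose the subgroup gains order $\sqrt{pn\log n}$ elements through random fluctuations. The threshold is the density at which the two gains are equal. A comparison between local gains and fluctuations already underlies the lower bounds of~\cite{BMS1}.

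The main difficulty is to show that no other set $P$, of any size, does better. For this we need the sharp constant $2$ in a regime where subsets of $A$ of the relevant size can be far from Sidon sets. Like Green~\cite{Green2} and Green and Morris~\cite{GM} in their work on dense random Cayley graphs, we weigh the entropy of $P$ against the size of its sumset. Approximating a sumset by that of a small sample is also a known idea, see~\cite{AP,Campos,CDM}. Here we use the sparseness of $A$ to show that, once $P$ is too large to be generic, almost all of it lies in a small set with a short description. We then show that $P$ is close to the intersection of $A$ with a coset.

Section~\ref{sec:prelim} collects the tools that we need, and Section~\ref{sec:sumsets} proves the two results on sumsets just described. The $0$-statement is proved in Section~\ref{sec:zero}, and the $1$-statement and Theorem~\ref{thm:size} in Section~\ref{sec:one}. Section~\ref{sec:integers} deals with the integers and with groups of prime order. The estimates for $w$ and $w_0$ are in the Appendix.

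\section{Preliminaries}\label{sec:prelim}

Throughout, $A$ is a $p$-random subset of the ground set, $p\le1/2$, and
$$L=\log n,\qquad d=p^2n.$$
Implied constants may depend on the fixed parameters.

\subsection{Sparse stability for sum-free sets}

Let $X$ be $[n]$ or an abelian group of order $n$, and let $\F$ be a family of $e^{o(\sqrt n)}$ subsets of $X$. Say that $\F$ is \emph{$\mu$-stable} if for every $\eps>0$ there is $\delta>0$ such that, for large $n$, each sum-free subset of $X$ of size at least $(\mu-\delta)n$ has at most $\eps n$ elements outside some member of $\F$. By Green's removal lemma~\cite{Green1}, this property extends to sets with $o(n^2)$ Schur triples. Samotij's transference theorem~\cite{Sam} therefore gives the following.

\begin{thm}\label{thm:stability}
If $\F$ is $\mu$-stable, then for every $\eps>0$ there are $\delta,C>0$ such that the following holds with high probability when $p\ge C/\sqrt n$. Every sum-free $B\subset A$ with $|B|\ge(\mu-\delta)pn$ satisfies $|B\setminus E|\le\eps pn$ for some $E\in\F$.
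\end{thm}

We apply this to three families.
\begin{itemize}
\item For groups of type III with fixed exponent $m$, the family $\SF(G)$ is $\mu$-stable with $\mu=(m-1)/3m$. This is a qualitative form of the stability theorem of~\cite{BPR}.
\item A sum-free $S\subset[n]$ with $|S|>2n/5+1$ satisfies $S\subset O$ or $\min S\ge|S|$, see~\cite{DFST}. Hence $\{O,(n/2,n]\}$ is $\frac12$-stable.
\item If $n$ is prime and $S\subset\Z_n$ is sum-free with $|S|>0.33n$, then $S$ lies in a dilate of $[\,|S|,n-|S|\,]$, see~\cite{Lev}. Hence the dilates of $(n/3,2n/3)$ form a $\frac13$-stable family.
\end{itemize}

\subsection{Probabilistic tools}

The next lemma lets us take union bounds over sets that are defined in terms of a few elements of $A$.

\begin{lemma}\label{lem:union}
Let $\F$ be a family of pairs of sets $(S,W)$ with $\sum_{(S,W)\in\F}p^{|S|}\le e^h$. With probability at least $1-2e^{-h}$, every $(S,W)\in\F$ with $S\subset A$ satisfies
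$$\big|\,|A\cap W|-p|W|\,\big|\le2\sqrt{hp|W|}+2h+|S|.$$
\end{lemma}

\begin{proof}
Given that $S\subset A$, Bernstein's inequality for $|A\cap W\setminus S|$ shows that the bound fails with probability at most $2e^{-2h}$. Now sum over $\F$.
\end{proof}

We use the following standard inequalities, see~\cite{JLR}, \cite{BLM,Warnke} and~\cite{MR} respectively.

\begin{Janson}
Let $Z$ count the indices $i$ for which a given set $B_i$ lies in a $p$-random set. Let $\Delta=\sum p^{|B_i\cup B_j|}$, summed over ordered pairs with $B_i\cap B_j\neq\emptyset$, including $i=j$. Then $\Pr(Z\le\Ex Z/2)\le\exp\big(-(\Ex Z)^2/8\Delta\big)$.
\end{Janson}

\begin{Bounded}
Let $Z$ be a function of $A$, and let $Z^{(x)}$ be its value after the status of $x$ is resampled.
\begin{itemize}
\item[$(i)$] If always $\sum_x\Ex\big[(Z-Z^{(x)})_+^2\,\big|\,A\big]\le v$, then $\Var Z\le v$ and $\Pr(Z\ge\Ex Z+u)\le e^{-u^2/4v}$.
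\item[$(ii)$] If $Z$ depends on $N$ elements, each of which affects it by at most $1$, then $\Var Z\le pN$ and $\Pr(Z\le\Ex Z-u)\le\exp\big(-u^2/(2pN+u)\big)$.
\end{itemize}
\end{Bounded}

\begin{Talagrand}
For every $\delta>0$ there is $c>0$ such that, for every graph $\G$, the matching number $\nu$ of $\G[A]$ satisfies $\Pr\big(\nu\le(1-\delta)\Ex\nu\big)\le4e^{-c\,\Ex\nu}$.
\end{Talagrand}

A \emph{conflict} of $x$ in a set $E$ is a pair $\{y,z\}$ of distinct elements of $E$ with $x=y+z$ or $x=y-z$. Given $S$ disjoint from $E$, let $\G_S$ be the graph on $E$ formed by the conflicts of the elements of $S$, and let $\nu_S$ be the matching number of $\G_S[A\cap E]$. A sum-free set that contains $S$ omits at least $\nu_S$ elements of $A\cap E$. The following is a version of the basic estimate of~\cite{BMS1}.

\begin{lemma}\label{lem:matching}
There is an absolute constant $c_1\in(0,1)$ with the following property. If $|S|\le1/p$, each $x\in S$ has at least $D_x$ conflicts in $E$, and $\kappa=p^2\sum_{x\in S}D_x$, then $\Pr(\nu_S\le c_1\kappa)\le4e^{-c_1\kappa}$.
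\end{lemma}

\begin{proof}
The graph $\G_S$ has at least $\sum_xD_x/3$ edges and maximum degree at most $3/p$. Each edge is an isolated edge of $\G_S[A\cap E]$ with probability at least $p^2(1-p)^{6/p}\ge2^{-12}p^2$. Thus $\Ex\nu_S\ge2^{-12}\kappa/3$, and Talagrand's inequality applies.
\end{proof}

\subsection{Group-theoretic facts}

From here to the end of Section~\ref{sec:one}, $G$ has type III, order $n$ and fixed exponent $m=3k+1$, so $k\ge2$. Unless stated otherwise, $p\ge n^{-1/2+\alpha}$ for a fixed $\alpha>0$, so that $\log d=\Theta(L)$. The letter $\chi$ always denotes a surjective homomorphism to $\Z_m$, and $F_j=\chi^{-1}(j)$. Note that $-F_k=F_{2k+1}$ and $-F_{2k}=F_{k+1}$, and that these four fibres are distinct.

For a coset $C$ of a subgroup, write $2C=C+C$. For cosets $C,C'\subset F_k$, define
$$E_\chi(C)=(E_\chi\cup C)\setminus2C,\qquad E_\chi(C,C')=\big(E_\chi(C)\cup(-C')\big)\setminus(-2C').$$
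Let $\E$ be the family of all sets $E_\chi$, $E_\chi(C)$ and $E_\chi(C,C')$. In this notation the classification of~\cite{BPR} reads as follows.

\begin{fact}\label{fact:BPR}
The members of $\SF(G)$ are the sets $E_\chi$, $E_\chi(C)$ and $E_\chi(C,C)$.
\end{fact}

A subgroup of index at most $j$ is the common kernel of at most $\log_2j$ characters, so such subgroups have at most $n^{1+\log_2j}$ cosets in total. In particular $|\E|=n^{O(L)}$. By Lemma~\ref{lem:union}, with high probability every coset $C$ of size $n/j$ satisfies
\begin{equation}\label{eq:cosets}
|A\cap C|=p|C|+O\Big(\sqrt{pnL\log(2j)/j}+L^2\Big).
\end{equation}

\begin{lemma}\label{lem:rigid}
Let $E$ be $E_\chi(C)$ or $E_\chi(C,C)$, where $|C|>6m$. Then either $E=E_{\chi'}$ for some $\chi'$, or every non-zero $x\notin E$ has at least $|C|/3$ conflicts in $E$.
\end{lemma}

\begin{proof}
Let $C$ be a coset of $K$, so that $E$ is a union of cosets of $K$. If $x\in E+E$ or $x\in E-E$, then $x$ has at least $(|K|-1)/2$ conflicts. Otherwise $E^*=(E\cup\{x\})\setminus\{2x\}$ is sum-free, so $E^*\in\SF(G)$.

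Suppose that $E^*+h=E^*$. Then $|E\triangle(E+h)|\le4<|K|$, so $E+h=E$. Since $E^*\setminus E=\{x\}$, this gives $h=0$. By Fact~\ref{fact:BPR}, $E^*$ therefore differs from some $E_{\chi'}$ in at most four elements, and $|E\triangle E_{\chi'}|\le6$. Both sets are unions of cosets of $K\cap\ker\chi'$, which has more than six elements, so they are equal.
\end{proof}

\begin{lemma}\label{lem:blocking}
There are absolute constants $c_0\in(0,1)$ and $C_0$ such that the following holds with high probability. Let $E\in\E$, let $B\subset A$ be sum-free, and let $S\subset B\setminus E$ be a set whose elements each have at least $D\ge C_0L/p^2$ conflicts in $E$. If $\kappa=\min\{|S|p^2D,\,pD\}\ge L^3$, then $B$ omits at least $c_0\kappa$ elements of $A\cap E$.
\end{lemma}

\begin{proof}
We may take $D$ to be an integer. Choose $S_0\subset S$ of size $s=\min\{|S|,\lfloor1/p\rfloor\}$. Then $sp^2D\ge\kappa/2$, and so $sp^2D\ge\max\{C_0sL,L^3/2\}$. There are $n^{s+O(L)}$ choices of $(E,S_0,D)$, so Lemma~\ref{lem:matching} and a union bound give the result with $c_0=c_1/2$.
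\end{proof}

Finally, put $M=\max_{E\in\SF(G)}|A\cap E|$ and $M_0=\max_\chi|A\cap E_\chi|$. The next lemma is proved in the Appendix. It includes the last sentence of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:widths}
\begin{itemize}
\item[$(a)$] Both $w$ and $w-w_0$ are $\Theta(\sqrt{nL})$.
\item[$(b)$] With high probability, $M=\mu pn+w\sqrt{p(1-p)}+o(\sqrt{pnL})$, and the same holds with $M_0$ and $w_0$ in place of $M$ and $w$.
\item[$(c)$] If $m=q$ is prime, then $w-w_0=(\Gamma_q+o(1))\sqrt{2nL}$.
\end{itemize}
\end{lemma}

\section{Sumsets inside a random set}\label{sec:sumsets}

For $P,Q\subset F_k$, with $T=P\cup Q$, define
$$Y(P,Q)=(P+T)\cup\big(-(Q+T)\big)\subset F_{2k}\cup F_{k+1}.$$
A sum-free set that contains $P$ and $-Q$ is disjoint from $Y(P,Q)$. We shall describe the pairs $(P,Q)$ for which $A\cap Y(P,Q)$ is small. The first proposition is the source of the constant $2$.

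\begin{prop}\label{prop:confine}
Fix $0<\eta\le1/10$, and suppose that $p\le n^{-1/3}L^{10}$. For each $t$ with $(2+\eta)(\log d)/p\le t\le L^6/p$ there is a family $\HH_t$ of at most $e^{t/L}$ subsets of $G$, each of size at most $L^8t/p$, such that with high probability the following holds for all such $t$ and all $\chi$. If $P\subset A\cap F_k$ and $Q\subset(-A)\cap F_k$ satisfy
$$|P|+|Q|=t\qquad\textup{and}\qquad|A\cap Y(P,Q)|\le2t,$$
then all but $2t/\sqrt L$ elements of $P\cup Q$ lie in a single member of $\HH_t$.
\end{prop}

The second proposition says that a subset of $A$ which is confined in this way behaves like a random sample from a denser set.

\begin{prop}\label{prop:coset}
Fix $0<\gamma\le1/100$. Let $\ell\to\infty$ and $t\ge\max\{L^3,\ell^5/p\}$, and let $\HH$ be a family of at most $e^{t/\sqrt L}$ subsets of $G$, each of size at most $e^\ell t/p$. With probability $1-n^{-\omega(1)}$, the following hold for every $t$-element set $P\subset A$ that lies in a member of $\HH$.
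\begin{itemize}
\item[$(a)$] $|A\cap(P+P)|\ge(1-o(1))t$.
\item[$(b)$] If $|A\cap(P+P)|\le(1+\gamma)t$, then there is a coset $C$ with
$$t/2\le p|C|\le2t,\qquad|P\setminus C|=o(t),\qquad|A\cap2C\setminus(P+P)|\le7\gamma t.$$
If $P$ lies in a fibre of some $\chi$, then $C$ lies in that fibre.
\end{itemize}
\end{prop}

\subsection{Confinement}

Fix $t$ and $\chi$ as in Proposition~\ref{prop:confine}, and note that $t\ge n^{1/4}$. Put $A^*=(A\cup-A)\cap F_k$. Elements of $F_k$ lie in $A^*$ independently, each with probability at most $2p$, and $A^*$ is independent of $A\cap E_\chi$.

Given distinct non-zero $v$ and $v'$, the triples $\{x,x+v,x+v'\}$ can be split into seven classes of pairwise disjoint triples. Since $p^3n\le L^{30}$, Chernoff's inequality shows that with probability $1-n^{-\omega(1)}$,
\begin{equation}\label{eq:sparse}
\big|\{x:\ x,\,x+v,\,x+v'\in A^*\}\big|\le L^{31}\qquad\text{for all such }v,v'.
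\end{equation}

Set $\tau=L^{-3}$ and $N=t/L^{13}$. For sets $T_0,T_1\subset G$ of size at most $2\tau t$, let
$$H(T_0,T_1)=T_1\cup\big\{x:\ x=z+z'-y\text{ for at least }\tau^3t/2L\text{ triples }(y,z,z')\in T_0^3\big\}.$$
Let $\HH_t$ be the family of these sets. It has $n^{O(\tau t)}\le e^{t/L}$ members, each of size at most $2\tau t+16Lt^2\le L^8t/p$.

\begin{lemma}\label{lem:decompose}
Assume~\eqref{eq:sparse}. Let $P,Q\subset A^*$ with $|P|+|Q|=t$, and let $T=P\cup Q$. There are $H\in\HH_t$, a number $u\le t$ with $2u\in\Z$, a set $V\subset G$ of size $O(L^{13})$ and a set $U\subset T\setminus H$ such that
\begin{itemize}
\item[$(a)$] $|U|\le u$ and $|T\setminus H|\le2u$,
\item[$(b)$] $T\subset\big(U\cup(T\cap H)\big)+(V\cup\{0\})$,
\item[$(c)$] $|Y(P,Q)|\ge(1-2/L)\,tu/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V$ be the set of $v\ne0$ with $|T\cap(T+v)|\ge N$. We claim that $|V|<j:=\lceil2t/N\rceil$. If not, take $v_1,\dots,v_j\in V$ and let $f(x)=|\{i:x+v_i\in T\}|$. Then $\sum_{x\in T}f(x)\ge2t$, so
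$$\sum_{x\in T}f(x)\big(f(x)-1\big)\ge\sum_{x\in T}\big(2f(x)-2\big)\ge2t.$$
By~\eqref{eq:sparse} the left-hand side is at most $j^2L^{31}=L^{O(1)}$, a contradiction.

Call two elements of $T$ \emph{partners} if their difference lies in $V$. Let $T_1$ be the set of elements with two or more partners. By~\eqref{eq:sparse}, $|T_1|\le|V|^2L^{31}\le\tau t$.

Call $(x,y)\in T^2$ \emph{clean} if every representation of $x+y$ as a sum of two elements of $T$ uses $x$ or a partner of $x$. Call $x$ \emph{degenerate} if $(x,y)$ is not clean for at least $t/L$ elements $y\in T$. For a degenerate $x$ and each such $y$, fix a triple $(y,z,z')$ that witnesses this. An element of $T$ plays the role of $z$ in fewer than $N$ of these triples, since $z'-y=x-z\notin V\cup\{0\}$, and the same goes for $z'$. So each triple meets at most $7N$ triples.

Let $T_0$ be a $\tau$-random subset of $T$. The expected number of the triples of $x$ that lie in $T_0$ is at least $\tau^3t/L=L^3N$. By Janson's inequality, at least half the expected number do so with probability at least $1-e^{-L^3/56}$. We may therefore fix $T_0$ with $|T_0|\le2\tau t$ such that $H=H(T_0,T_1)$ contains every degenerate element.

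Suppose that $u_1$ elements of $T\setminus H$ have no partner and $u_2$ have exactly one, and put $u=u_1+u_2/2$. Let $U$ consist of the former, together with one element from each pair of partners inside $T\setminus H$. Then $(a)$ and $(b)$ hold.

For $(c)$, put $e(y)=\one_P(y)+\one_Q(y)$, so that $\sum_ye(y)=t$. Give each clean pair $(x,y)$ with $x\in T\setminus H$ the weight $e(y)/2$ if $x$ has no partner, and $e(y)/4$ otherwise. Such an $x$ is not degenerate, so the total weight is at least $(1-2/L)tu/2$. The sum $x+y$ has at most two ordered representations in the first case, and at most four in the second. It also lies in at least $e(y)$ of the two sets $P+T$ and $Q+T$. Hence the total weight of the pairs with a given sum is at most the number of these two sets that contain the sum. Since $|Y(P,Q)|=|P+T|+|Q+T|$, this proves $(c)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:confine}]
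Fix $u\ge t/\sqrt L$. We bound the expected number of pairs $P,Q\subset A^*$ that satisfy the conclusion of Lemma~\ref{lem:decompose} with this $u$ and have $|A\cap Y(P,Q)|\le2t$.

There are $e^{o(t)}$ choices for $H$ and $V$. Count each choice of $U$ and of $T\cap H$ with the probability that it lies in $A^*$. These two sets then contribute at most
$$\Big(\frac{2epn}{u}\Big)^u\le d^ue^{2t}\qquad\text{and}\qquad(2eL^8)^t$$
respectively, where we used $pn/t\le d$. By $(b)$, there remain $L^{O(t)}$ choices for $T$, and then at most $3^t$ for $(P,Q)$. Finally, for $Y=Y(P,Q)$,
$$\Pr\big(|A\cap Y|\le2t\big)\le L^{2t}\,\Ex\big[L^{-|A\cap Y|}\big]\le L^{2t}\exp\big(-(1-1/L)p|Y|\big),$$
and this event is independent of $A^*$. By $(c)$, and since $pt\ge(2+\eta)\log d$, the expected number is at most
$$L^{O(t)}\exp\Big(u\log d-(1-3/L)\frac{ptu}2\Big)\le L^{O(t)}e^{-\eta ptu/5}=e^{-\Omega(t\sqrt L)}.$$
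Summing over $u$, $t$ and $\chi$, we find that with high probability Lemma~\ref{lem:decompose} always gives $u<t/\sqrt L$. The proposition now follows from $(a)$.
\end{proof}

\subsection{Finding a coset}

\begin{proof}[Proof of Proposition~\ref{prop:coset}]
We may assume that $|A\cap(P+P)|\le2t$. The sum of $p^t$ over all $t$-subsets of members of $\HH$ is at most $e^{2\ell t}$. So Lemma~\ref{lem:union}, applied to the pairs $(P,P+P)$, gives $|P+P|=O(\ell t/p)$.

It follows that the sums with fewer than $\ell^3$ representations account for only $O(\ell^4t/p)=o(t^2)$ pairs in $P^2$. Let $S$ be an $\ell^{-5/4}$-random subset of $P$. Each of the other sums has at least $\ell^3/2$ disjoint representations, and so lies in $S+S$ with probability $1-o(1)$. We may thus fix $S$ with $|S|\le3\ell^{-5/4}t$ such that $Y=S+S$ contains $x+y$ for all but $o(t^2)$ pairs. Hence there is $P_0\subset P$ with $|P_0|=(1-o(1))t$ such that
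\begin{equation}\label{eq:translates}
|P\cap(Y-y)|\ge(1-o(1))t\qquad\text{for every }y\in P_0.
\end{equation}

The sum of $p^{|S|}$ over all possible $S$ is at most $|\HH|\exp(O(\ell^{-1/4}t))=e^{o(t)}$. Each set $W$ considered below is determined by $S$ together with at most two group elements and one coset. This leaves $n^{O(L)}=e^{o(t)}$ further choices. By Lemma~\ref{lem:union}, we may assume that all of these sets satisfy
\begin{equation}\label{eq:cheap}
|A\cap W|=(1+o(1))p|W|+o(t).
\end{equation}

For $y,y'\in P_0$, apply~\eqref{eq:translates} and~\eqref{eq:cheap} to $W=(Y-y)\cap(Y-y')$. This gives
\begin{equation}\label{eq:overlap}
p|Y|\ge p\big|(Y-y)\cap(Y-y')\big|\ge(1-o(1))t.
\end{equation}
Since $Y\subset P+P$, part $(a)$ follows from~\eqref{eq:cheap} with $W=Y$.

Under the hypothesis of $(b)$ we have $p|Y|\le(1+\gamma+o(1))t$. Define
$$\Sigma_a=\big\{v:|Y\cap(Y+v)|\ge(1-a)|Y|\big\}.$$
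These sets are symmetric, $\Sigma_a+\Sigma_a\subset\Sigma_{2a}$, and $|\Sigma_a|\le|Y|/(1-a)$. Put $\Sigma=\Sigma_{2\gamma}$ and fix $y\in P_0$. By~\eqref{eq:overlap} we have $P_0\subset y+\Sigma$, so~\eqref{eq:cheap} gives $p|\Sigma|\ge(1-o(1))t$. On the other hand, $K=\Sigma+\Sigma$ satisfies
$$p|K|\le\frac{p|Y|}{1-4\gamma}\le(1+6\gamma)t.$$
In particular $|K|<3|\Sigma|/2$. Freiman's argument now shows that $K$ is a subgroup: for each $v\in K$ the set $\Sigma+v$ covers more than half of $\Sigma$, so any two such translates meet, and thus $K-K\subset K$.

Let $C=y+K$, which contains $P_0$. Applying~\eqref{eq:translates} and~\eqref{eq:cheap} to $(Y-y)\cap C$, we get $p|Y\cap2C|\ge(1-o(1))t$. Hence $p|2C\setminus Y|\le(6\gamma+o(1))t$, and~\eqref{eq:cheap} gives $|A\cap2C\setminus Y|\le7\gamma t$. Finally, if $P$ lies in a fibre of $\chi$, then $\Sigma\subset Y-Y\subset\ker\chi$.
\end{proof}

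\section{Proof of the 0-statement}\label{sec:zero}

For every $P\subset F_k$, the set $(E_\chi\cup P)\setminus(P+P)$ is sum-free. Therefore
\begin{equation}\label{eq:construction}
\sfr(A)\ge|A\cap E_\chi|+|A\cap P|-|A\cap(P+P)|.
\end{equation}
The main task of this section is to find a large $P$ for every $\chi$.

\begin{prop}\label{prop:lower}
Fix $0<\eta<1$. If $p\le n^{-1/4}$, then with high probability
$$\sfr(A)\ge M_0+(2-\eta)\frac{\log d}p.$$
\end{prop}

We follow Frieze's strategy~\cite{Frieze} of combining a weak second moment bound with concentration. Put $t=\lfloor(2-\eta/2)(\log d)/p\rfloor$, and note that $t\ge n^{1/4}$ and $t^2=o(n)$.

\begin{lemma}\label{lem:second}
Let $C\subset F_k$ be a coset of size at least $n/m^2$. With probability at least $e^{-O(t/L^3)}$, there is a $t$-set $P\subset A\cap C$ with $A\cap(P+P)=\emptyset$.
\end{lemma}

\begin{proof}
Let $W$ be the average, over all $t$-subsets $P$ of $C$, of
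$$p^{-t}(1-p)^{-|P+P|}\,\one\big[P\subset A,\ A\cap(P+P)=\emptyset\big].$$
Write $p'=-\log(1-p)$. Then $\Ex W=1$, and
$$\Ex W^2=\Ex_{P,P'}\Big[p^{-|P\cap P'|}\exp\big(p'|(P+P)\cap(P'+P')|\big)\Big],$$
where $P$ and $P'$ are independent uniform $t$-subsets of $C$. It suffices to show that $\Ex W^2\le e^{O(t/L^3)}$.

Fix $P$ and put $S=P+P$. Call $x\in P'$ \emph{heavy} if $x+y\in S$ for at least $t/L^4$ elements $y\in P'$. A random choice shows that there is $J\subset P'$ of size $j=\lceil L^6\rceil$ such that every heavy element lies in $S-J$. Counting separately the pairs in which both elements are heavy, we obtain
$$|S\cap(P'+P')|\le\frac{t^2}{L^4}+\frac{t+1}2\,|P'\cap(S-J)|.$$
So the quantity to be averaged is at most
$$e^{O(t/L^3)}\sum_J\prod_{x\in P'}p^{-\one[x\in P]}\exp\Big(\frac{p'(t+1)}2\one[x\in S-J]\Big).$$
As $t^2=o(n)$, we lose at most a factor $2$ by taking the elements of $P'$ to be independent and uniform in $C$. There are at most $t^j$ choices for the positions of $J$, and each factor with $x\in J$ is at most $n^2$. Given $J$, the other factors are independent. Since $e^{p'(t+1)/2}=O(d^{1-\eta/4})$, each of them has mean at most
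$$1+O(d^{1-\eta/4})\cdot\frac{t^2j+t/p}{|C|}=1+d^{-\eta/4}L^{O(1)}\le1+L^{-3}.$$
Hence $\Ex W^2\le2e^{O(t/L^3)}n^{3j}(1+L^{-3})^t=e^{O(t/L^3)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix $\chi$ and a subgroup of prime index in $\ker\chi$. Its index is at least $7$ and at most $m$. For each of its cosets $C\subset F_k$, let
$$Z_C=\max\big\{|A\cap P|-|A\cap(P+P)|:\ P\subset C,\ |P|\le t\big\}.$$
Resampling one element lowers $Z_C$ by at most $1$, and only if it removes an element of the optimal $P$ from $A$ or inserts an element of $P+P$. So the first bounded differences inequality applies with $v=t+pt^2=O(tL)$. Comparing its upper tail with Lemma~\ref{lem:second}, we get $\Ex Z_C\ge t-O(t/L)$. By Chebyshev's inequality,
$$\Pr\big(Z_C<(2-\eta)(\log d)/p\big)=O(L/t)\le n^{-1/5}.$$
Since $n$ is odd, the sets $C\cup2C$ are pairwise disjoint, so the variables $Z_C$ are independent. The probability that all of them are small is at most $n^{-7/5}$. A union bound over $\chi$ and~\eqref{eq:construction} finish the proof.
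\end{proof}

\begin{proof}[Proof of the $0$-statement in Theorem~\ref{thm:main}]
We show that $\sfr(A)>M$ with high probability. Suppose first that $n^{-2/5}\le p\le(1-\eps)p_c(G)$. By Lemma~\ref{lem:widths},
$$M-M_0=(1+o(1))(w-w_0)\sqrt p.$$
If $p\le n^{-1/3}/L$, this is $o(1/p)$. Otherwise $\log d=(1/3+o(1))L$, and by the definition of $p_c(G)$ it is at most $((1-\eps)^{3/2}+o(1))\cdot2(\log d)/p$. In both cases Proposition~\ref{prop:lower} gives $\sfr(A)>M$, provided that $\eta$ is small enough.

Now let $L^2/n\ll p\le n^{-2/5}$, and put $s=\lfloor\min\{pn/2m,\,1/2p\}\rfloor$. By Lemma~\ref{lem:union}, with high probability every $E\in\SF(G)$ has $|A\cap E|=\mu pn+O(L\sqrt{pn})=\mu pn+o(s)$. Fix $\chi$, reveal $A\cap F_k$, and choose an $s$-subset $P$ of it. Then $|A\cap(P+P)|$ is binomial with mean at most $(s+1)/4$, so it is at most $s/2$ with high probability. By~\eqref{eq:construction}, $\sfr(A)\ge M+s/2-o(s)$.
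\end{proof}

\section{Proof of the 1-statement}\label{sec:one}

We first bound the sum-free subsets of $A$ that are close to some $E_\chi$.

\begin{prop}\label{prop:upper}
For every $\eta>0$ there is $\eps_0>0$ such that the following holds with high probability. For every $\chi$ and every sum-free $B\subset A$ with $|B\setminus E_\chi|\le\eps_0pn$,
$$|B|\le|A\cap E_\chi|+(2+2\eta)\frac{\log d}p+\eta\sqrt{pnL}.$$
\end{prop}

\begin{proof}
We may assume that $\eta\le1/10$ and that $|B|\ge|A\cap E_\chi|$. Put
$$P=B\cap F_k,\quad Q=-(B\cap F_{2k+1}),\quad R=B\setminus(E_\chi\cup F_k\cup F_{2k+1}),\quad t=|P|+|Q|.$$
Replacing $\chi$ by $-\chi$ if necessary, we may assume that $|P|\ge t/2$. The set $B$ omits at most $t+|R|\le\eps_0pn$ elements of $A\cap E_\chi$.

Every residue outside $\{k,\dots,2k+1\}$ is a sum of two residues in $\{k+1,\dots,2k\}$. So each element of $R$ is the sum of at least $n/3m$ disjoint pairs in $E_\chi$. If $\eps_0<c_0/3m$, then Lemma~\ref{lem:blocking} gives $c_0|R|d/3m\le t+|R|$, and hence $|R|\le t/L$. Consequently
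\begin{equation}\label{eq:gain}
0\le|B|-|A\cap E_\chi|\le(1+1/L)t-|A\cap Y(P,Q)|.
\end{equation}
This proves the proposition if $t\le(2+\eta)(\log d)/p$. It also does so if $t\le L^6/p$ and $p\ge n^{-1/3}L^{10}$, since then $t=o(\sqrt{pn})$.

In the remaining cases we claim that Proposition~\ref{prop:coset} applies to each of $P$ and $-Q$ that has at least $t/L^{1/4}$ elements, after we discard at most $2t/\sqrt L$ of them. If $t>L^6/p$, take $\HH=\{G\}$ and $\ell=L$. Otherwise Proposition~\ref{prop:confine} applies, and we take $\HH=\pm\HH_t$ and $\ell=9\log L$. There are only polynomially many choices of parameters, so we may assume that the conclusion holds for all of them.

Part $(a)$ of that proposition shows that
$$|A\cap(P+P)|\ge|P|-o(t)\qquad\text{and}\qquad|A\cap-(Q+Q)|\ge|Q|-o(t).$$
These bounds are trivial for a set of size less than $t/L^{1/4}$. The two sumsets are disjoint subsets of $Y(P,Q)$. So by~\eqref{eq:gain}, both bounds hold with equality up to $o(t)$, and $|B|\le|A\cap E_\chi|+o(t)$.

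Set $\beta=c_0/100$ and $\gamma=c_0\beta/100$, and let $C_1$ be a large constant. If $t\le C_1L/p$, then the error $o(t)$ is $o((\log d)/p)$ and we are done. So assume that $t>C_1L/p$. Part $(b)$ of Proposition~\ref{prop:coset} gives a coset $C\subset F_k$ for $P$. If $|Q|\ge\beta t$, it also gives a coset $-C'$ for $-Q$, with $C'\subset F_k$. These cosets have size at most $2\eps_0n$. We define $E\in\E$ and $D$ in two cases.

\smallskip
\noindent\textbf{Case 1:} $|Q|<\beta t$. Let $E=E_\chi(C)$ and $D=t/12p$. Then $D\le|C|/3$, and
$$|B\setminus E|\le|P\setminus C|+|Q|+|R|+|A\cap2C\setminus(P+P)|\le2\beta t<c_0pD.$$

\noindent\textbf{Case 2:} $|Q|\ge\beta t$. Let $E=E_\chi(C,C')$ and $D=\beta t/7p$. Then $D\le\min\{|C|,|C'|\}/3$, and in the same way $|B\setminus E|\le8\gamma t<c_0pD$.
\smallskip

In both cases every $x\notin E$ has at least $D$ conflicts in $E$. Indeed, for $x\in F_k\setminus C$ take the pairs $\{y,x+y\}$ with $y\in C$, and for $x\in2C$ take the pairs in $C$ with sum $x$. For $x\in F_{2k+1}$ in Case~1, take the pairs $\{y,x-y\}$ with $y\in C$. In Case~2 the elements of $F_{2k+1}\setminus(-C')$ and of $-2C'$ are handled by symmetry, using $C'$. Any other $x$ keeps at least $n/3m-4\eps_0n\ge D$ of its conflicts in $E_\chi$, if $\eps_0$ is small.

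If $C_1$ is large enough, then $p^2D\ge C_0L$, and also $pD\ge L^3$. Suppose that $|B\setminus E|\ge L^3$. Then Lemma~\ref{lem:blocking}, with $S=B\setminus E$, shows that $B$ omits more than $|S|$ elements of $A\cap E$. So in any event $|B|\le|A\cap E|+L^3$. Finally, $E$ has the same size as $E_\chi$, and is obtained from it by adding and removing at most four cosets of size at most $2\eps_0n$. By~\eqref{eq:cosets},
$$|A\cap E|\le|A\cap E_\chi|+O\Big(\sqrt{\eps_0\log(1/\eps_0)}\cdot\sqrt{pnL}+L^2\Big).$$
The proposition follows on taking $\eps_0$ small enough.
\end{proof}

Together with stability, this gives a dichotomy for the largest sum-free subsets.

\begin{prop}\label{prop:dichotomy}
Fix $\eta>0$. With high probability, every $B\in\SF(A)$ either lies in a member of $\SF(G)$ or satisfies
$$|B|\le M_0+(2+2\eta)\frac{\log d}p+\eta\sqrt{pnL}.$$
\end{prop}

\begin{proof}
Take $\eps_0$ from Proposition~\ref{prop:upper}. Since $|B|\ge M=(\mu+o(1))pn$, Theorem~\ref{thm:stability} gives $E\in\SF(G)$ with $|B\setminus E|\le c_0\eps_0pn/40$. We use Fact~\ref{fact:BPR}. Suppose that $E$ is some $E_\chi$, or is $E_\chi(C)$ or $E_\chi(C,C)$ with $|C|\le\eps_0n/10$. Then $|B\setminus E_\chi|\le\eps_0pn$ by~\eqref{eq:cosets}, and Proposition~\ref{prop:upper} applies.

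Otherwise, by Lemma~\ref{lem:rigid}, each element of $S=B\setminus E$ has at least $D=\eps_0n/30$ conflicts in $E$. If $S\neq\emptyset$, then Lemma~\ref{lem:blocking} shows that $B$ omits at least $c_0\min\{|S|p^2D,pD\}>|S|$ elements of $A\cap E$. This gives $|B|<|A\cap E|$, contradicting $B\in\SF(A)$. So $B\subset E$.
\end{proof}

\begin{proof}[Proof of the $1$-statement in Theorem~\ref{thm:main}]
Let $p\ge(1+\eps)p_c(G)$. By Lemma~\ref{lem:widths}, with high probability
$$M-M_0=(1+o(1))(w-w_0)\sqrt{p(1-p)}=\Theta(\sqrt{pnL}).$$
If $p\ge n^{-1/3}L$, then $(\log d)/p=o(\sqrt{pnL})$. Otherwise $\log d=(1/3+o(1))L$, and
$$2(\log d)/p\le\big((1+\eps)^{-3/2}+o(1)\big)(M-M_0).$$
In both cases the bound in Proposition~\ref{prop:dichotomy} is less than $M$ when $\eta$ is small. Since $\sfr(A)\ge M$, every $B\in\SF(A)$ lies in a member of $\SF(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
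The upper bound follows from Proposition~\ref{prop:dichotomy} and Lemma~\ref{lem:widths}. For the lower bound, use $\sfr(A)\ge M$ together with Proposition~\ref{prop:lower}. When $p>n^{-1/4}$ that proposition is not needed, as the first term in the maximum is then the larger.
\end{proof}

\section{The integers and groups of prime order}\label{sec:integers}

We treat the two settings together. Either $X=[n]$, $I=(n/2,n]$ and $b=1$, or $X=\Z_n$ with $n$ prime, $I=(n/3,2n/3)$ and $b=2$. The \emph{depth} $a(x)$ of $x\in X\setminus I$ is its distance from the real interval $I$. Let $I_a$ consist of $I$ and all elements of depth less than $a$, so that $|I_a\setminus I|=ba+O(1)$.

In $\Z_n$ the pairs with difference $x$ are the same as those with difference $-x$, so when counting them we may take $x=n/3-a(x)$. In both settings, if $x\ne0$ and $a(x)\ge a$, then
\begin{equation}\label{eq:pairs}
I_a\text{ contains at least }ba+a(x)-2\text{ pairs with difference }x.
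\end{equation}

\begin{prop}\label{prop:interval}
There are constants $c,C,\eps_0>0$ such that, if $C/\sqrt n\le p\le c$, then the following hold with probability at least $1-e^{-c/p}$.
\begin{itemize}
\item[$(a)$] $\sfr(A)\ge|A\cap I|+c/p$.
\item[$(b)$] Every sum-free $B\subset A$ with $|B|\ge|A\cap I|$ and $|B\setminus I|\le\eps_0pn$ has $|B\setminus I|\le C/p$.
\end{itemize}
\end{prop}

\begin{proof}
For $(a)$, let $a=\delta/p^2$ for a small constant $\delta$, and let $Z=\sfr(A\cap I_a)-|A\cap I|$. Every Schur triple in $I_a$ consists of elements within $3a$ of the ends of $I$. So there are $O(a^2)$ such triples, of which $O(a)$ have a repeated element. Deleting one element from each triple in $A$ shows that
$$\Ex Z\ge pa-O(p^3a^2+1)\ge\delta/2p.$$
The variable $Z$ depends on $O(a)$ elements, each of which affects it by at most $1$. So $(a)$ follows from the second bounded differences inequality.

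For $(b)$, put $\Lambda=4/c_1$ and $r=\lceil\lambda/p\rceil$, where $\lambda$ is a large constant, and let $C$ be much larger than $\lambda$. We claim that the following hold with probability $1-e^{-\Omega(1/p)}$. Here $a$ ranges over the possible depths.
\begin{itemize}
\item[$(i)$] $|A\cap I_a\setminus I|\le(b+0.1)pa+1/p$ for every $a$.
\item[$(ii)$] If $S\subset A\setminus\{0\}$ consists of $\lfloor1/p\rfloor$ elements of depth at least $C/p^2$, then every sum-free set containing $S$ omits at least $c_1p^2\sum_{x\in S}(a(x)-2)$ elements of $A\cap I$.
\item[$(iii)$] If $a\ge C/4p^2$, and $S\subset A$ consists of $r$ elements on one side of $I$ with depths between $a$ and $\min\{4\Lambda a,n/20\}$, then every sum-free set containing $S$ omits at least $0.9(b+1)pa$ elements of $A\cap I_a$.
\end{itemize}

Statement $(i)$ follows from Chernoff's inequality. For $(ii)$, write $s=\lfloor1/p\rfloor$. By Lemma~\ref{lem:matching} and~\eqref{eq:pairs} with $a=0$, the expected number of sets $S$ for which it fails is at most
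$$\frac4{s!}\bigg(\sum_{x:\,a(x)\ge C/p^2}p\,e^{-c_1p^2(a(x)-2)}\bigg)^s\le4\big(O(1)\cdot e^{-c_1C}\big)^s\le e^{-s}.$$

For $(iii)$, consider the graph on $I_a$ formed by the pairs counted in~\eqref{eq:pairs} for $x\in S$. It is bipartite, between the two halves of $I_a$. It has maximum degree at most $r$ and at least $r((b+1)a-2)$ edges. In the subgraph induced by $A$, give weight $1/(1.01\,pr)$ to each edge whose ends both have degree at most $1.01\,pr$. This is a fractional matching. If $\lambda$ is large, then an edge of the induced subgraph receives weight with probability at least $0.99$. In a bipartite graph the matching number equals the fractional matching number, so its expectation is at least $0.95(b+1)pa$. By Talagrand's inequality, $(iii)$ fails for a given $S$ with probability $e^{-\Omega(pa)}$, independently of the event $S\subset A$. The expected number of admissible sets $S\subset A$ is at most $2(5e\Lambda pa/r)^r$. This is negligible in comparison, because $pa/r\ge C/8\lambda$ is large. Summing over $a$ proves the claim.

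Now let $B$ be as in $(b)$, and suppose that $t=|B\setminus I|>C/p$, so that $t\ge100r$. Put $a_0=\Lambda t/p$, which is at most $n/20$ if $\eps_0$ is small. As $B$ omits at most $t$ elements of $A\cap I$, statement $(ii)$ shows that fewer than $1/p$ elements of $B$ have depth at least $a_0$. List the other elements of $B\setminus I$ in decreasing order of depth, and let $a$ be the depth of the $2r$th. Then $|B\setminus I_a|\le3r$, so $(i)$ gives $pa\ge t/4$. Hence $a\ge C/4p^2$ and $a_0\le4\Lambda a$. At least $r$ of the first $2r$ elements lie on one side of $I$, so by $(i)$ and $(iii)$,
$$|B|-|A\cap I|\le(b+0.1)pa+1/p-0.9(b+1)pa+3r\le4r-0.6pa<0.$$
This contradiction proves $(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
If $p\log n$ is small enough, then with high probability Proposition~\ref{prop:interval} holds for all dilates of $I$ at once. Part $(a)$ gives the lower bound on $\sfr(A)$. Theorem~\ref{thm:stability} and part $(b)$ give the upper bound. By the theorem of Lev quoted in Section~\ref{sec:prelim}, each member of $\SF(\Z_n)$ has at most two elements outside some dilate of $I$. So it contains fewer than $\sfr(A)$ elements of $A$.
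\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integers}]
Take $c$ and $\eps_0$ from Proposition~\ref{prop:interval}, let $\eps_1\le\eps_0$ be a small constant, and let $B\in\SF(A)$. By Theorem~\ref{thm:stability}, we may assume that $|B\setminus I|\le\eps_1pn$ or $|B\setminus O|\le\eps_1pn$. In the first case Proposition~\ref{prop:interval} gives the displayed bounds.

In the second case put $S=B\setminus O$, and note that $B$ omits at most $|S|$ elements of $A\cap O$. Each even number has at least $n/5$ conflicts in $O$. If $d\ge C_2L$ for a large constant $C_2$, then Lemma~\ref{lem:matching} and a union bound show that $B$ omits at least $(c_1/10)\min\{|S|d,pn\}$ elements of $A\cap O$. This forces $S=\emptyset$, so $B=A\cap O$.

If $d<C_2L$, then $|A\cap O|-|A\cap I|=o(1/p)$ with high probability. So $S$ contains a set $S_0$ of size $s=\lfloor c/2p\rfloor$, by Proposition~\ref{prop:interval}$(a)$. The expected number of $s$-sets $S_0\subset A\setminus O$ with $\nu_{S_0}\le c_1sd/5$ is at most $4(3ed/c)^se^{-c_1sd/5}=o(1)$, provided that $d$ exceeds a large constant. Hence $B$ omits at least $c_1sd/5>\eps_1pn$ elements of $A\cap O$, a contradiction. This proves the first assertion.

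Let $Z=|A\cap O|-|A\cap I|$. Every member of $\SF([n])$ other than $O$ has at most one element outside $I$. So, outside an event of probability $o(1)$, the set $A$ is good if $Z>C/p$ and is not good if $Z<c/p$. Since $Z/\sqrt{pn/2}$ converges in distribution to a standard Gaussian, the second assertion follows.
\end{proof}

\appendix

\section{Gaussian widths}

Here we prove Lemma~\ref{lem:widths}. Gaussian concentration and Sudakov's inequality can be found in~\cite{BLMbook}.

\subsection{Proof of part $(a)$}

There are at most $n^{i+2}$ cosets of size between $2^{-i-1}n$ and $2^{-i}n$. The expected maximum of $|g(C)|$ over these is $O\big(\sqrt{2^{-i}(i+2)nL}\big)$. Summing over $i$, and using Fact~\ref{fact:BPR} and $w_0\le\sqrt{2nL}$, we get $w=O(\sqrt{nL})$.

For the lower bound, note that $\ker\chi$ is a product of $\Omega(L)$ cyclic groups of prime power order. So for some prime $q$ dividing $m$, it maps onto $\Z_q^r$ with $r=\Omega(L)$. All the kernels are isomorphic, so $q$ does not depend on $\chi$. For fixed $i$, each kernel has at least $q^{i(r-i)}\ge n^{ci}$ subgroups of index $q^i$, where $c=c(m)>0$. Choose one coset $C\subset F_k$ of each such subgroup, and let $Z_\chi$ be the maximum of $g(C)-g(2C)$ over the chosen cosets.

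These cosets have a common size $s=\Theta(n)$, and any two share at most $s/7$ elements. By Sudakov's inequality, $\Ex Z_\chi\ge c'\sqrt{isL}$ with $c'=c'(m)>0$. By Gaussian concentration, $Z_\chi-\Ex Z_\chi$ is subgaussian with variance proxy $2s$. Therefore
$$w-w_0\ge\Ex\min_\chi Z_\chi\ge(c'\sqrt i-2)\sqrt{sL},$$
and it remains to choose $i$ large. \qed

\subsection{Proof of part $(b)$}

We use Lindeberg's method, as in~\cite{Chatterjee}. For $\beta>0$ and $z\in\mathbb R^G$, put
$$f(z)=\frac1\beta\log\sum_{E\in\SF(G)}\exp\Big(\beta\sum_{x\in E}z_x\Big).$$
This differs from $\max_E\sum_{x\in E}z_x$ by $O(L^2/\beta)$, and $|\partial^3f/\partial z_x^3|\le\beta^2$. The variables $\one_A(x)-p$ and $\sqrt{p(1-p)}\,g_x$ have the same first two moments, and third absolute moments $O(p)$. Replacing one by the other, one coordinate at a time, changes $\Ex f$ by $O(\beta^2pn)$ in total. With $\beta=(L^2/pn)^{1/3}$ we obtain
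$$\Ex M=\mu pn+w\sqrt{p(1-p)}+O\big((pn)^{1/3}L^{4/3}\big).$$
Since $\Var M\le pn$, the claim for $M$ follows. The proof for $M_0$ is identical. \qed

\subsection{Proof of part $(c)$}

This is a calculation for a two-level random energy model in the sense of Derrida~\cite{Derrida}. The maxima are concentrated within $O(\sqrt n)$, so it is enough to estimate them with high probability. We may replace $g(E)$ by $g(E)-\mu g(G)$, which has variance $\mu(1-\mu)n=\sigma^2n$. For homomorphisms $\chi$ that are not multiples of one another, mean-zero functions of $\chi$ are orthogonal. So $\Theta(n)$ of the variables $g(E_\chi)-\mu g(G)$ are independent, and $w_0=(\sigma+o(1))\sqrt{2nL}$.

Let $E$ be $E_\chi(C)$ or $E_\chi(C,C)$, where $|C|=q^{-j}n$. Let $f$ be obtained by averaging $\one_E$ over the fibres of $\chi$, and write
$$g(E)-\mu g(G)=X+Y,\qquad X=\langle g,f-\mu\rangle,\qquad Y=\langle g,\one_E-f\rangle.$$
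The variables $X$ and $Y$ are independent, with variances $(\sigma^2-s^2)n$ and $s^2n$. Here $s^2=4q^{-j}(1-q^{1-j})$ for $E_\chi(C,C)$, and $s^2$ is half of this for $E_\chi(C)$. In particular $s^2\le\rho^2\le\frac{12}{35}\sigma^2$.

For a given $j$ and a given form of $E$, there are at most $n$ variables $X$ and at most $n^j$ pairs $(X,Y)$. If $j=1$ then $Y=0$, and $X\le(\sigma+o(1))\sqrt{2nL}$. For $j\ge2$, write $X=a\sqrt{2(\sigma^2-s^2)nL}$ and $Y=b\sqrt{2s^2nL}$. A union bound shows that with high probability we always have $a\le1+o(1)$ and $a^2+b^2\le(1+o(1))j$. Since $s^2<\sigma^2/2$, the best choice under these constraints has $a=1+o(1)$, and so
$$X+Y\le\Big(\sqrt{\sigma^2-s^2}+s\sqrt{j-1}+o(1)\Big)\sqrt{2nL}.$$
For $j=2$ the main term in the bracket increases with $s$, so it is at most $\sigma+\Gamma_q$. For $j\ge3$ it is at most $\sigma+\sqrt8\,q^{-3/2}$. This is smaller, because $\Gamma_q\ge2\rho/3>3q^{-3/2}$.

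For the lower bound, take $j=2$ and $E=E_\chi(C,C)$, so that $s=\rho$. By independence, with high probability some $\chi$ has $X\ge(1-o(1))\sqrt{2(\sigma^2-\rho^2)nL}$. For a fixed $\chi$, each of the $\Theta(n)$ planes through $\chi$ in the dual space gives a coset $C$. The corresponding variables $Y$ are independent, since the functions $\one_E-f$ have disjoint Fourier supports. For fixed $\delta>0$, the probability that all of them are less than $(1-\delta)\rho\sqrt{2nL}$ is $\exp(-n^{\Omega(1)})$. So with high probability this happens for no $\chi$. Hence $w=(\sigma+\Gamma_q+o(1))\sqrt{2nL}$, as required. \qed

\begin{thebibliography}{99}

\bibitem{ABMS} N.~Alon, J.~Balogh, R.~Morris and W.~Samotij, A refinement of the Cameron--Erd\H{o}s conjecture, \emph{Proc. London Math. Soc.}, \textbf{108} (2014), 44--72.

\bibitem{AP} N.~Alon and H.T.~Pham, Random Cayley graphs and random sumsets, preprint, 2025.

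\bibitem{BPR} R.~Balasubramanian, G.~Prakash and D.S.~Ramana, Sum-free subsets of finite abelian groups of type III, \emph{European J. Combin.}, \textbf{58} (2016), 181--202; arXiv:0711.4317.

\bibitem{BMS1} J.~Balogh, R.~Morris and W.~Samotij, Random sum-free subsets of abelian groups, \emph{Israel J. Math.}, \textbf{199} (2014), 651--685.

\bibitem{BMS2} J.~Balogh, R.~Morris and W.~Samotij, Independent sets in hypergraphs, \emph{J. Amer. Math. Soc.}, \textbf{28} (2015), 669--709.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, Concentration inequalities using the entropy method, \emph{Ann. Probab.}, \textbf{31} (2003), 1583--1614.

\bibitem{BLMbook} S.~Boucheron, G.~Lugosi and P.~Massart, Concentration Inequalities, Oxford University Press, 2013.

\bibitem{BCMS} N.~Bushaw, M.~Collares Neto, R.~Morris and P.~Smith, The sharp threshold for maximum-size sum-free subsets in even-order abelian groups, arXiv:1310.3236.

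\bibitem{Campos} M.~Campos, On the number of sets with a given doubling constant, \emph{Israel J. Math.}, \textbf{236} (2020), 711--726.

\bibitem{CDM} M.~Campos, G.~Dahia and J.P.~Marciano, On the independence number of sparser random Cayley graphs, \emph{J. London Math. Soc.}, \textbf{110} (2024).

\bibitem{Chatterjee} S.~Chatterjee, A simple invariance theorem, arXiv:math/0508213.

\bibitem{CG} D.~Conlon and W.T.~Gowers, Combinatorial theorems in sparse random sets, \emph{Ann. Math.}, \textbf{184} (2016), 367--454.

\bibitem{DMK} B.~DeMarco and J.~Kahn, Mantel's theorem for random graphs, \emph{Random Structures Algorithms}, \textbf{47} (2015), 59--72.

\bibitem{Derrida} B.~Derrida, A generalization of the random energy model which includes correlations between energies, \emph{J. Physique Lett.}, \textbf{46} (1985), 401--407.

\bibitem{DFST} J.-M.~Deshouillers, G.~Freiman, V.~S\'os and M.~Temkin, On the structure of sum-free sets, 2, \emph{Ast\'erisque}, \textbf{258} (1999), 149--161.

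\bibitem{DY} P.H.~Diananda and H.P.~Yap, Maximal sum-free sets of elements of finite groups, \emph{Proc. Japan Acad.}, \textbf{45} (1969), 1--5.

\bibitem{Frieze} A.M.~Frieze, On the independence number of random graphs, \emph{Discrete Math.}, \textbf{81} (1990), 171--175.

\bibitem{GRR} R.~Graham, V.~R\"odl and A.~Ruci\'nski, On Schur properties of random subsets of integers, \emph{J. Number Theory}, \textbf{61} (1996), 388--408.

\bibitem{Green1} B.~Green, A Szemer\'edi-type regularity lemma in abelian groups, with applications, \emph{Geom. Funct. Anal.}, \textbf{15} (2005), 340--376.

\bibitem{Green2} B.~Green, Counting sets with small sumset, and the clique number of random Cayley graphs, \emph{Combinatorica}, \textbf{25} (2005), 307--326.

\bibitem{GM} B.~Green and R.~Morris, Counting sets with small sumset and applications, \emph{Combinatorica}, \textbf{36} (2016), 129--159.

\bibitem{GR} B.~Green and I.Z.~Ruzsa, Sum-free sets in abelian groups, \emph{Israel J. Math.}, \textbf{147} (2005), 157--188.

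\bibitem{Hoshen} I.~Hoshen, Random Tur\'an theorem for the Fano plane, arXiv:2607.28071.

\bibitem{HS} I.~Hoshen and W.~Samotij, Simonovits's theorem in random graphs, arXiv:2308.13455.

\bibitem{HSZ} I.~Hoshen, W.~Samotij and M.~Zhukovskii, Stability of large cuts in random graphs, arXiv:2402.14620.

\bibitem{JLR} S.~Janson, T.~\L uczak and A.~Ruci\'nski, Random Graphs, Wiley, 2000.

\bibitem{Lev} V.F.~Lev, Large sum-free sets in $\Z/p\Z$, \emph{Israel J. Math.}, \textbf{154} (2006), 221--233.

\bibitem{MR} M.~Molloy and B.~Reed, Graph Colouring and the Probabilistic Method, Springer, 2002.

\bibitem{Sam} W.~Samotij, Stability results for random discrete structures, \emph{Random Structures Algorithms}, \textbf{44} (2014), 269--289.

\bibitem{ST} D.~Saxton and A.~Thomason, Hypergraph containers, \emph{Invent. Math.}, \textbf{201} (2015), 925--992.

\bibitem{Sch} M.~Schacht, Extremal results for random discrete structures, \emph{Ann. Math.}, \textbf{184} (2016), 333--365.

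\bibitem{Tran} T.~Tran, On the structure of large sum-free sets of integers, \emph{Israel J. Math.}, \textbf{228} (2018), 249--292.

\bibitem{Warnke} L.~Warnke, On the method of typical bounded differences, \emph{Combin. Probab. Comput.}, \textbf{25} (2016), 269--299.

\end{thebibliography}
\end{document}
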